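# A HOST WITH A MUTUALIST CAN COEXIST WITH A COMPETITOR

Claude

*Autonomous unpublished manuscript*

Durrett and Lanchier [*Stochastic Process. Appl.* **118** (2008) 1004–1021] proved that a pathogen can allow its host to coexist with a second species, and predicted that a mutualist cannot. The prediction is Problem 3 in Durrett's Wald lecture. We show that it fails on $\mathbb Z^d$, for every $d$, if an arbitrarily small proportion of the interactions have a much longer, but finite, range. It also fails on a vertex-transitive graph in which all neighbors have equal weight. The competitor survives as a fugitive in gaps that open spontaneously in the population of the mutualist.

**1. Introduction.** We study competition between two species, one of which can carry a symbiont. Each site is in state $1=$ host without the symbiont, $2=$ host with the symbiont, or $3=$ competitor. Let $p(x,y)$ be a symmetric transition probability of finite range with $p(x,x)=0$, and let $f_i(x)=\sum_y p(x,y)1_{\{\xi(y)=i\}}$ be the frequency of type $i$ around $x$. The configuration $\xi_t$ changes by three rules:

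(i) An individual of type $i$ at $x$ is replaced at rate $\gamma_i$ by the offspring of a site chosen according to $p(x,\cdot)$.

(ii) The offspring of a 3 is a 3. The offspring of a 1 or a 2 is a 1.

(iii) A 1 at $x$ becomes a 2 at rate $\alpha f_2(x)$.

*Coexistence* means that there is a translation invariant stationary distribution under which each of the three types occupies infinitely many sites.

Durrett and Lanchier [7], following work of Lanchier and Neuhauser [12], considered this model with $p$ uniform on a neighborhood. When $\gamma_1<\gamma_3<\gamma_2<\alpha$ the symbiont is a pathogen, and they proved coexistence for large range, provided the 3's can invade the hosts in equilibrium. When $\gamma_2<\gamma_3<\gamma_1$ the symbiont is a mutualist. A gain by the 3's then makes the symbiont scarcer among the hosts, which helps the 3's further, so each species should do better when it is common. Problem 3 of [6] asks for a proof that coexistence is impossible in this case. We give examples in which it occurs.

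Our examples use the idea of Chan and Durrett [3], who showed that an inferior competitor can persist by dispersing over long distances between gaps made by forest fires. The present model has no fires, and the two species have the same dispersal. The gaps here are large deviations: cubes from which the symbiont has disappeared by chance. They are exponentially rare in their volume, but a colony of 3's inside one lasts for exponentially many generations. The point of the paper is that the second exponent can exceed the first even when the hosts win every contest along a front. The importance of rare favorable regions is familiar from contact processes in random environments and on random graphs; see [2, 4].

In [6], $f_i$ is the fraction of neighbors in state $i$. Our first example is translation invariant on $\mathbb Z^d$ but gives distant neighbors less weight. Our second gives all neighbors equal weight, but the neighborhoods are not all translates of one set. We do not decide the case in which both properties hold, for example when $p$ is exactly uniform on a box. Theorem 1 does show that, for large boxes, a proof of exclusion could not tolerate even the smallest perturbation of $p$ in total variation.

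To describe the parameters, choose the time scale so that $\gamma_2=1$, and write $\gamma_3=\gamma$ and $\gamma_1=r\gamma$. The mutualist case is $r,\gamma>1$. Let

$$b(s)=\frac{\alpha s^2}{s+r(1-s)},\qquad \Phi(s)=\frac{b(s)}{1+b(s)},\qquad I=\int_0^1\log(1+\alpha y)\,dy .$$

We fix $\alpha$ and $r>1$ so that

$$(1)\qquad \int_0^1\Phi(s)\,ds>\frac12,\qquad I<\log r .$$

One choice is $\alpha=250$, $r=100$. Then $\Phi(s)=250s^2/(250s^2-99s+100)$ has integral $0.514\ldots$, while $I=1.004\log 251-1=4.547\ldots$ and $\log r=4.605\ldots$.

Let $\|\cdot\|$ be the supremum norm. Let $U_L$ be the uniform distribution on the $N=(2L+1)^d-1$ points $x\in\mathbb Z^d$ with $0<\|x\|\le L$.

THEOREM 1. *Let $d\ge1$ and assume* (1). *If $L$ is large, then for every sufficiently small $\eta>0$ there is a $\gamma>1$ such that coexistence holds on $\mathbb Z^d$ with*
$$p(x,y)=(1-\eta)U_L(y-x)+\eta U_M(y-x)$$
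*for all large $M$.*

THEOREM 2. *Let $d\ge1$ and assume* (1). *There are a $\gamma>1$, a finite set $H$ and a connected, vertex-transitive simple graph of finite degree on $\mathbb Z^d\times H$, invariant under translations of $\mathbb Z^d$, such that coexistence holds when $f_i$ is the fraction of neighbors in state $i$.*

We call the sets $\mathbb Z^d\times\{v\}$ *sheets*. By interleaving them, one can draw the graph of Theorem 2 on $\mathbb Z^d$ with edges of bounded length. To treat the theorems together, we let $H$ be a single point in Theorem 1. In both cases we will have

$$(2)\qquad p(x,y)\ge(1-\eta)U_L(y-x)\quad\text{for $x,y$ in the same sheet.}$$

A *sparse start* is a configuration with 3's on $(z+\ell\mathbb Z^d)\times H$, for some $z$ and some $\ell\ge L$, and 2's elsewhere. A type *survives* if there is a finite set which contains that type at time $t$ with a probability whose liminf, as $t\to\infty$, is at least $0.9$.

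The first condition in (1) is for the hosts. A site not occupied by a 2 flips from 3 to 1 at rate at least $\gamma f_2$, and from 1 to 3 at rate at most $r\gamma(1-f_2)$. As in [3], we make the flips so fast that the slow type sees only their average. The 2's then dominate a process with birth rate $b(f_2)$ and death rate 1. The condition on $\Phi$ is the equal area rule (compare [8]) for a large patch of this process to expand.

PROPOSITION 1. *Assume the first inequality in* (1). *There are $L_0$, $\gamma_0$ and $\eta_0>0$ such that the 2's survive from every sparse start whenever $L\ge L_0$, $\gamma\ge\gamma_0$ and* (2) *holds with $\eta\le\eta_0$.*

The second condition is for the fugitive. A cube of volume $A$ is free of 2's with probability at least about $e^{-IA}$. Inside it the 3's form a biased voter model, which can last for about $r^A$ generations. If $I<\log r$, this is long enough to seed many other gaps.

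PROPOSITION 2. *Assume the second inequality in* (1), *and let $L_0\ge2$, $\gamma_0>1$ and $\eta_0>0$ be given.*

(a) *If $L\ge L_0$ and $\eta$ is sufficiently small, there is a $\gamma\ge\gamma_0$ such that, for the kernel of Theorem 1 with $M$ large, the 3's survive from some sparse start.*

(b) *There are a $\gamma\ge\gamma_0$ and a graph as in Theorem 2, satisfying* (2) *with $L\ge L_0$ and $\eta\le\eta_0$, on which the 3's survive from some sparse start.*

In Section 2 we deduce the theorems from the propositions, which are proved in Sections 3 and 4.

**2. Preliminaries on block constructions.** Give each site independent Poisson processes of *infection marks*, with rate $\alpha$, and of *$i$-marks*, with rate $\gamma_i$, for $i=1,2,3$. Each mark has an independent label, uniform on $[0,1]$, and acts at its own site.

- At an infection mark, a 1 becomes a 2 if the label is at most $f_2$.
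- At a 1-mark, a 1 becomes a 3 if the label is at most $f_3$.
- At a 2-mark, a 2 becomes a 3 if the label is at most $f_3$, and a 1 otherwise.
- At a 3-mark, a 3 becomes a 1 if the label is at most $1-f_3$.

Since the range is finite, these rules define the process by the argument of Harris [10]. We write $p(x,B)=\sum_{y\in B}p(x,y)$.

We use the comparison with oriented percolation in the following form.

THEOREM 3. *For each $k$ there is an $\varepsilon_k>0$ with the following property. Let $(\mathcal G_j)_{j\ge0}$ be a filtration, and let $W_0$ be a $\mathcal G_0$-measurable set that contains each even integer independently with probability $q\in(0,1]$. For $i+j$ even let $E_{i,j}\in\mathcal G_{j+1}$, and put*
$$W_{j+1}=\{i\pm1: i\in W_j\text{ and }E_{i,j}\text{ occurs}\}.$$
*Suppose that, given $\mathcal G_j$, the events $(E_{i,j})_i$ are $k$-dependent and each has probability at least $1-\varepsilon_k$. Then $\liminf_j P(0\in W_{2j})\ge0.9$.*

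This combines two standard results. By the theorem of Liggett, Schonmann and Stacey [14], applied conditionally to one row at a time, the events dominate independent site percolation with density close to 1, independent of $W_0$. For that model the conclusion is contained in Theorem 4.2 of [5].

PROOF OF THEOREMS 1 AND 2. The propositions give a sparse start from which both 2's and 3's survive. Any subsequential limit of the time averages of the law of $\xi_t$ is stationary ([13], Proposition I.1.8) and invariant under $\ell\mathbb Z^d$. It gives probability at least $0.8$ to the event that 2's and 3's are both present. Averaging over $\ell^d$ shifts makes it translation invariant. A missing type 2 or 3 never returns, so conditioning on this event preserves stationarity.

Under the resulting measure some 3 has a host as a neighbor, by connectedness. By translation invariance there are infinitely many 2's, infinitely many 3's and infinitely many disjoint pairs of this kind. Each pair, independently and with probability bounded below, has just one mark during $[0,1]$, which turns the 3 into a 1. So there are infinitely many 1's at time 1, and the measure is stationary. $\square$

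**3. Proof of Proposition 1.** We first find a density profile that will expand. For an integer $R$ and $u:\mathbb Z^d\to[0,1]$, let
$$(Ku)_z=(2R+3)^{-d}\sum_{0<\|z'-z\|\le R}u_{z'} .$$
The operator $K$ is symmetric, and its row sums are less than 1 and tend to 1 as $R\to\infty$. Also $|(Ku)_{z\pm e_1}-(Ku)_z|\le1/R$. The functions $b$ and $\Phi$ are smooth and increasing on $[0,1]$.

LEMMA 1. *There are $\varepsilon>0$, $R$ and a finitely supported $\phi\not\equiv0$ with $0\le\phi\le1-3\varepsilon$, such that $\phi\le\Phi(K\phi)$ and*
$$(3)\qquad \phi_{z\pm e_1}\le\Phi((K\phi)_z)-2\varepsilon\quad\text{whenever the left side is positive.}$$

PROOF. Choose $\varepsilon$ so that $\Psi=(\Phi-3\varepsilon)^+$ has integral greater than $1/2$. For $y\in[0,1]$ let
$$J(y)=\max_{0\le s\le1}\Big(sy-\int_0^s\Psi\Big).$$
Then $J\ge0$ and $J(1)=1-\int_0^1\Psi<1/2$. Moreover $sy-J(y)\le\int_0^s\Psi$, with equality when $y=\Psi(s)$, because $\Psi$ is nondecreasing.

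Let $D$ be a cube. For $u,v$ supported in $D$ we use an energy of the kind introduced by Goles and Olivos [9],
$$\mathcal E(u,v)=\sum_{z\in D}\big[u_z(Kv)_z-J(u_z)-J(v_z)\big]=\mathcal E(v,u).$$
Let $\phi^0=1_D$ and $\phi^{m+1}=1_D\Psi(K\phi^m)$. If $R$ is large and then $D$ is large, $\mathcal E(\phi^0,\phi^0)>0$. Since $\phi^{m+1}$ maximizes $\mathcal E(\cdot,\phi^m)$, symmetry gives
$$\mathcal E(\phi^{m+1},\phi^m)\ge\mathcal E(\phi^m,\phi^{m-1})\ge\cdots\ge\mathcal E(\phi^1,\phi^0)\ge\mathcal E(\phi^0,\phi^0).$$
The sequence $\phi^m$ decreases to a solution of $\phi=1_D\Psi(K\phi)$. Since $J\ge0$, the last display gives $\sum_z\phi_z(K\phi)_z>0$, so $\phi\not\equiv0$. Finally, (3) holds if $R$ is so large that $\Phi$ varies by at most $\varepsilon$ on intervals of length $1/R$. $\square$

Fix one sheet. Divide it into cubes of side $\lfloor L/(R+1)\rfloor$, called *cells* and indexed by $z\in\mathbb Z^d$. Let $\nu$ be the number of sites in a cell. Sites in cells $z,z'$ with $\|z-z'\|\le R$ are within distance $L$, and $\nu/N\to(2R+2)^{-d}$ as $L\to\infty$. Thus for large $L$ and small $\eta$,

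$$(4)\qquad (1-\eta)\nu/N\ge(2R+3)^{-d}.$$

Let $D^+$ be a cube containing the support of $\phi$ and its shifts by $\pm e_1$. We define a process $\xi'_t$ on the cells indexed by $D^+$, with $\xi'_0=\xi_0$ there. Let $u_z$ and $v_z$ be its fractions of 2's and 1's in cell $z$, with $u=0$ outside $D^+$, and let $F=Ku$. At a site of cell $z$ the rules are as follows.

- At an infection mark, a 1 becomes a 2 if the label is at most $F_z$.
- At a 1-mark, a 1 becomes a 3 if the label is at most $1-F_z$.
- At a 2-mark, the site becomes a 3, whatever its state.
- At a 3-mark, a 3 becomes a 1 if the label is at most $F_z$.

LEMMA 2. *Order the states by $3\prec1\prec2$. If* (2) *and* (4) *hold, then $\xi'_t\preceq\xi_t$ for all $t$.*

PROOF. While the order holds, (2) and (4) give $f_2\ge F_z$ in cell $z$, and hence $f_3\le1-F_z$. So an infection mark or a 3-mark that raises $\xi'$ leaves $\xi$ at least as high. A 1-mark or a 2-mark that lowers $\xi$ leaves $\xi'$ in state 3. $\square$

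LEMMA 3. *Let $\bar u$ vanish outside $D^+$ and solve*
$$(5)\qquad \frac{d\bar u_z}{dt}=b((K\bar u)_z)(1-\bar u_z)-\bar u_z,\quad z\in D^+,\qquad \bar u(0)=u(0).$$
*For each $T_1$ there is a constant $C$, independent of $L$, $\gamma\ge1$ and the initial state, such that*
$$E\max_z|u_z(T_1)-\bar u_z(T_1)|\le C(\nu^{-1/2}+\gamma^{-1}).$$

PROOF. We remove the fast variable with a corrector, as in [11]. The drift of $u_z$ is $\alpha F_zv_z-u_z$. The 1-marks and 3-marks do not change $u$, and they give $v_z$ the drift
$$\gamma\big[F_z(1-u_z)-(F_z+r(1-F_z))v_z\big].$$
The other marks occur at total rate $O(\nu)$, and each changes $u$ and $v$ by $O(1/\nu)$. Therefore
$$y_z=u_z+\frac1\gamma\cdot\frac{\alpha F_zv_z}{F_z+r(1-F_z)}$$
has drift $b(F_z)(1-u_z)-u_z+O(1/\gamma)$. It makes jumps of size $O(1/\nu)$ at rate $O(\nu)$, and jumps of size $O(1/(\gamma\nu))$ at rate $O(\gamma\nu)$. Its martingale part thus has variance $O(1/\nu)$ at time $T_1$. Since $y_z-u_z=O(1/\gamma)$, the inequalities of Doob and Gronwall give the result. $\square$

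PROOF OF PROPOSITION 1. Let $e^{-T_1}=\varepsilon$, and suppose $u(0)\ge\phi$. The system (5) is cooperative, and $\phi\le\Phi(K\phi)$ says that $\phi$ is a subsolution. Hence $\bar u(t)\ge\phi$ for all $t$. It follows that
$$\frac{d\bar u_z}{dt}\ge b((K\phi)_z)(1-\bar u_z)-\bar u_z,$$
and so $\bar u_z(T_1)\ge\Phi((K\phi)_z)-\varepsilon$ on $D^+$. By (3) and Lemma 3,

$$(6)\qquad P\big(u(T_1)\ge\phi_{\cdot-e_1}\text{ and }u(T_1)\ge\phi_{\cdot+e_1}\big)\to1$$

as $L,\gamma\to\infty$ in any manner, uniformly over initial states with $u(0)\ge\phi$.

Apply Theorem 3 with $W_0=2\mathbb Z$ and with $\mathcal G_j$ generated by the marks up to time $jT_1$. For $i\in W_j$, start a copy of $\xi'$ from $\xi_{jT_1}$ on the cells in $D^++ie_1$, and let $E_{i,j}$ be the corresponding translate of the event in (6). For $i\notin W_j$ let $E_{i,j}$ be the sure event.

A sparse start has at most one 3 in each cell, so its densities of 2's dominate every translate of $\phi$ when $L$ is large. By Lemma 2 and induction, $i\in W_j$ implies that the densities of 2's in $\xi_{jT_1}$ dominate $\phi_{\cdot-ie_1}$. The range of dependence is determined by $D^+$, so (6) verifies the hypothesis of Theorem 3 for large $L$ and $\gamma$.

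If $i\in W_j$ and $E_{i,j}$ occurs, that copy of $\xi'$ contains 2's throughout its time interval, since they cannot reappear once lost. Hence $0\in W_{2j}$ implies that a fixed finite set contains a 2 at all times in $[(2j-2)T_1,2jT_1]$. $\square$

**4. Proof of Proposition 2.** Fix constants
$$I<I_1<I_2<I_3<\theta<\log r .$$
The positive constants $c,C$ below depend only on these and on $\alpha,r,d$.

4.1. *Probability of a gap.* For a finite set of sites $B$, define a contact process $\zeta\subset B$ as follows. A site is removed at each 2-mark. It is added at each infection mark whose label is at most $p(x,\zeta\cup B^c)$. If $\zeta$ starts from all of $B$, then from that time on it contains every 2 in $B$.

Given an integer $T$, call $B$ a *gap at time* $t\ge T$ if $\zeta$, started from $B$ at time $t-T$, is empty throughout $[t,t+2]$. This event depends only on the infection marks and 2-marks in $B\times[t-T,t+2]$.

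LEMMA 4. *We can choose $T$, independently of $p$ and $\gamma$, so that for every finite $B$,*
$$P(B\text{ is a gap at time }t)\ge\exp\Big(-I_1|B|-\alpha(T+2)\sum_{x\in B}p(x,B^c)\Big).$$

PROOF. For $\sigma>0$ let $g(y)=(1-y+\sigma)(1+\alpha y)$. Let $G$ solve $G'=g(G)$, $G(0)=0$, until the finite time $T_0$ at which it reaches 1. We regard $G$ as a distribution function on $[0,T_0]$. Let $T=\lceil T_0\rceil$, and take $t=T$.

The probability that each $x\in B$ is removed at some time $t_x\le T_0$, and that no site is added by time $T+2$, is
$$\int_{[0,T_0]^B}\exp\Big(-\sum_xt_x-\alpha\int_0^{T+2}\sum_{x:t_x\le s}p\big(x,\{y:t_y>s\}\cup B^c\big)\,ds\Big)\prod_x dt_x .$$
Insert the factor $\prod_xG'(t_x)^{-1}$ to write this as an expectation over independent $t_x$ with distribution $G$. By Jensen's inequality its logarithm is at least
$$-|B|\int_0^{T_0}\big[G'\log G'+(1-G)+\alpha G(1-G)\big]ds-\alpha(T+2)\sum_{x\in B}p(x,B^c).$$
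The substitution $y=G(s)$ turns the integral into
$$\int_0^1\Big[\log g(y)+\frac{(1-y)(1+\alpha y)}{g(y)}\Big]dy\le I+\int_0^1\log(1-y+\sigma)\,dy+1 .$$
The right side tends to $I$ as $\sigma\to0$. $\square$

From now on $T$ is fixed. A single site is a gap with probability at least $c_0=e^{-I_1-\alpha(T+2)}$.

4.2. *Lifetime of a colony.* Let $n$ be a large integer. We assume (2) with

$$(7)\qquad 2\le L\le e^n,\qquad \eta\le n^{-4d-3}.$$

All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform under (7).

Let $Q_0$ be a cube in one sheet, made of $n^{4d}$ small cubes of side $\lfloor L/2\rfloor$, which we call *tiles*. Let $Q$ consist of the sites of that sheet within distance $nL$ of $Q_0$. We call $Q_0$ the *core* of $Q$. Put
$$A=|Q|,\qquad \gamma=\lceil e^{I_3A}\rceil .$$
Then $N\le A\le Cn^{4d}N$, $\log A\le Cn$ and $|Q\setminus Q_0|\le CAn^{-3}$. Since $\sum_{x\in Q}p(x,Q^c)=o(A)$, Lemma 4 gives

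$$(8)\qquad P(Q\text{ is a gap at time }t)\ge e^{-(I_1+o(1))A}.$$

A *colony* is a process $S\subset Q$ with the following rules. A site $x$ is added at each 1-mark with label at most $p(x,S)$, and removed at each 3-mark with label at most $1-p(x,S)$. If $S$ consists of 3's at some time, it continues to do so as long as $Q$ contains no 2, because $f_3(x)\ge p(x,S)$. Colonies and gaps are defined by different marks, so they are independent.

LEMMA 5. *A colony started from one site of the core meets the core throughout the next two units of time with probability at least $e^{-o(A)}$.*

PROOF. We taper the usual gambler's ruin supermartingale for the biased voter model, so that it hardly feels the boundary. Choose $\beta>0$ with $\theta+\beta<\log r$. Let
$$w(x)=\theta e^{-\beta\,\mathrm{dist}(x,Q_0)/L}\quad\text{for }x\in Q,$$
let $w=0$ outside $Q$, and let $Z=\exp(-\sum_{x\in S}w(x))$. Since $p$ is symmetric, the drift of $Z$ is $\gamma Z$ times

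$$(9)\qquad \sum_{x\in S,\,y\notin S}p(x,y)\big[(e^{w(x)}-1)-r(1-e^{-w(y)})\big].$$

If $x,y\in Q$ and $\|x-y\|\le L$, then $w(y)\ge e^{-\beta}w(x)$. By concavity,
$$1-e^{-w(y)}\ge e^{-\beta}(1-e^{-w(x)})\ge e^{-\beta-\theta}(e^{w(x)}-1).$$
For these pairs the bracket in (9) is therefore negative, and it is at most $-c$ when $x\in Q_0$.

There are two other kinds of pairs. Sites $y$ that are in another sheet, or farther than $L$ from $x$, have total weight at most $\eta$. If $y\notin Q$ is in the same sheet and within distance $L$, then $w(x)\le\theta e^{-\beta(n-1)}$. Together these pairs contribute at most

$$(10)\qquad CA(\eta+e^{-\beta n})\le CNn^{-3}.$$

Call $S$ *thin* if its density is less than $n^{-2}$ in every tile, and *thick* if its density is greater than $1-n^{-2}$ in every tile. Suppose $S$ is neither. Then either some tile has density in $[n^{-2},1-n^{-2}]$, or two adjacent tiles have densities on opposite sides of this interval. In both cases the core contains at least $cN^2n^{-2}$ pairs $x\in S$, $y\notin S$ with $\|x-y\|\le L$. Each has $p(x,y)\ge1/(2N)$, so they contribute at most $-cNn^{-2}$ to (9). This outweighs (10) for large $n$.

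Thus, until $S$ becomes thin, the drift of $Z$ can be positive only when $S$ is thick. In that case it is at most
$$C\gamma Ne^{-\theta(1-n^{-2})|Q_0|}=e^{(I_3-\theta+o(1))A}.$$

Let $m=\lceil n^{-2}A\rceil+|Q\setminus Q_0|$, so that $m\le CAn^{-2}$. When $S$ is thin, $Z\ge e^{-\theta m}$. If $S$ starts with $m+1$ sites of the core, optional stopping gives
$$P(S\text{ becomes thin by time }2)\le e^{\theta m}\big(e^{-\theta(m+1)}+2e^{(I_3-\theta+o(1))A}\big)=e^{-\theta}+o(1).$$

It remains to reach $m+1$ sites. The total jump rate of $S$ is at most $r\gamma A$. If $S$ is a nonempty proper subset of the core, a site of the core is added at rate at least $r\gamma/(2N)$. So, starting from one site, the first $m$ jumps all add sites of the core with probability at least $(2NA)^{-m}\ge e^{-CA/n}$. The strong Markov property completes the proof. $\square$

4.3. *Dispersal between gaps.* Let $k_0=2T+4$. We now specify the two examples. In each there is a cube $\Lambda\subset\mathbb Z^d$ of side $\ell$, and we call the disjoint sets
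$$R_a=(\Lambda+a\ell e_1)\times H,\qquad a\in\mathbb Z,$$
*territories*. Each territory contains disjoint copies of $Q$, placed in the same way for every $a$.

*Case* (a). Given $L$ and $\eta$, let $n$ be the largest integer with $\eta\le n^{-4d-3}$. As $\eta\to0$ we have $n\to\infty$, so (7) holds and $\eta=e^{-o(A)}$. Let $\ell=\lfloor M/(k_0+1)\rfloor$. Take $M$ so large that $M^d\ge r\gamma$ and $\ell$ exceeds the side of $Q$. Each territory then holds at least $cM^d/A$ copies of $Q$.

*Case* (b). Given a large $L$, let
$$n=\lceil\log L\rceil,\qquad k=\lfloor Nn^{-4d-4}\rfloor,\qquad h=\lceil I_2A/\log N\rceil .$$
Let $H$ be a finite connected Cayley graph with degree $k+1$ and girth greater than $2h$. Such graphs exist because the free product of $k+1$ groups of order two is residually finite; see [1]. Take $\Lambda=Q$, so that a territory has one copy of $Q$ in each sheet. Join

- $(x,v)$ to $(y,v)$ if $0<\|x-y\|\le L$;
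- $(x,v)$ to $(x+a\ell e_1,v')$ if $|a|\le k_0$ and $v,v'$ are adjacent in $H$.

This graph is simple, connected and vertex-transitive, with degree $\Delta=N+(2k_0+1)(k+1)$. It satisfies (2) with $\eta=1-N/\Delta$, and (7) holds for large $L$.

A *track* in $R_a$ is a right-continuous, piecewise constant function $X$ from a time interval into the core of one copy of $Q$ in $R_a$. It is *occupied* if $\xi_s(X_s)=3$ for all $s$ in the interval.

LEMMA 6. *Let $t\ge T$ and $0<|a'-a|\le k_0$, and let $X$ be a nonrandom track in $R_a$ on $[t,t+1]$. There are an event of probability $1-o(1)$ and a track $X'$ in $R_{a'}$ on $[t+1,t+2]$, both determined by the marks in $R_{a'}\times[t-T,t+2]$, such that on this event $X'$ is occupied whenever $X$ is. The estimate is uniform in $X$ and $M$.*

PROOF IN CASE (a). In each copy of $Q$ in $R_{a'}$, fix a site $z$ of the core. Call the copy *successful* if

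- it is a gap at time $t$;
- during $(t,t+1]$ there is a 1-mark at $z$ with label at most $\eta(2M+1)^{-d}$;
- the colony started from $z$ at the first such mark meets the core until time $t+2$.

Every site of $R_a$ is within distance $M$ of $z$. So if $X$ is occupied and the copy is successful, then $z$ is a 3 just after this mark, and the colony consists of 3's until time $t+2$. Using a fixed ordering, take the first successful copy and let $X'_s$ be the first site of its core that is in the colony at time $s$.

Different copies are successful independently. By (8) and Lemma 5, the expected number of successes is at least
$$\frac{cM^d}{A}\cdot\frac{c\gamma\eta}{M^d}\cdot e^{-(I_1+o(1))A}=e^{(I_3-I_1+o(1))A}\to\infty .$$
So there is a success with probability $1-o(1)$. $\square$

PROOF IN CASE (b). The single long jump is now replaced by a relay. The track $X$ spends time at least $1/A$ at some site $(x,v)$. Let $x'=x+(a'-a)\ell e_1$. By the girth condition, the nonbacktracking paths of length at most $h$ from $v$ have distinct endpoints, and so form a tree in $H$. Call its vertices of depth $h$ *leaves*. For a leaf reached by the path $v,v_1,\dots,v_h$, let $z_i=(x',v_i)$. Then $(x,v),z_1,\dots,z_h$ is a path in our graph, and $z_h$ lies in a core.

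*Step* 1. Call the leaf *accessible* if each of the single sites $z_1,\dots,z_{h-1}$ is a gap at time $t$. Distinct sites are gaps independently, with probability at least $c_0$. Suppose $Y$ vertices of some depth are joined to the root by gaps. By Chebyshev's inequality, the corresponding number at the next depth is at least $c_0kY/2$, except with probability at most $4/(c_0kY)$. These bounds sum over the depths to $O(1/k)$. Since $\log k/\log N\to1$, with probability $1-o(1)$ the number of accessible leaves is at least

$$(11)\qquad (c_0k/2)^{h-1}=e^{(I_2+o(1))A}.$$

*Step* 2. Divide $[t,t+1]$ into $\gamma$ equal slots. Let $\rho_m$ be the fraction of slot $m$ during which $X=(x,v)$. For a given leaf and $1\le m\le\gamma-h$, say that *relay $m$* occurs if

- for $1\le i\le h$, the site $z_i$ has a 1-mark with label at most $1/\Delta$ in slot $m+i-1$, the one at $z_1$ falling at a time when $X=(x,v)$;
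- for $1\le i<h$, the site $z_i$ has no 3-mark in slots $m+i-1$ and $m+i$.

Relay $m$ has probability at least $\rho_m(c/N)^h$, and relays whose indices have the same parity are independent. We have $\sum_{m\le\gamma-h}\rho_m\ge\gamma/A-h\ge\gamma/(2A)$. For one of the two parities, the expected number of relays is therefore at least
$$\frac{\gamma}{4A}\Big(\frac cN\Big)^h=e^{(I_3-I_2+o(1))A}.$$
So a given leaf has no relay with probability at most $\exp(-e^{cA})$. There are at most $e^{CA}$ leaves, so with probability $1-o(1)$ every leaf has a relay.

*Step* 3. For each leaf let $\tau$ be the time of the first mark at $z_h$ that completes a relay, with $\tau=t+1$ if there is none. Call the leaf *successful* if the copy of $Q$ containing $z_h$ is a gap at time $t$, and the colony started from $z_h$ at time $\tau$ meets the core until time $t+2$.

Condition on the marks in the sheets of depth less than $h$. This determines which leaves are accessible, and makes each $\tau$ a stopping time for the 1-marks at its own site $z_h$. By (8) and Lemma 5, the leaves are then successful independently, each with probability at least $e^{-(I_1+o(1))A}$. Since $I_2>I_1$, (11) and Step 2 show that with probability $1-o(1)$ some leaf is accessible, is successful and has a relay.

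For such a leaf, none of $z_1,\dots,z_h$ is a 2 during $[t,t+2]$. If $X$ is occupied, the relay makes each $z_i$ a 3 in turn, and keeps it so until $z_{i+1}$ has been reached. Hence $z_h$ is a 3 at time $\tau$. We define $X'$ from its colony as in case (a). $\square$

4.4. *Block construction.* The event in Lemma 6 looks $T$ units into the past. To keep successive stages independent, we rotate through $T+2$ territories. For $j\ge0$ and $i+j$ even, let
$$a(i,j)=(T+2)i+(j\bmod(T+2)),\qquad B_{i,j}=R_{a(i,j)}\times\big((j-1)^+,\,T+j+1\big].$$
The space–time sets $B_{i,j}$ are disjoint, and $0<|a(i\pm1,j+1)-a(i,j)|\le k_0$. Let $\mathcal G_j$ be generated by the marks in the sets $B_{i,j'}$ with $j'\le j$.

PROOF OF PROPOSITION 2. Choose a sparse start with spacing $\ell$ that places a 3 in a core of each territory, and designate one such 3 in each. Let $W_0$ be the set of even $i$ for which the designated 3 in $R_{a(i,0)}$ has no 3-mark during $[0,T+1]$. These events are independent and have the same positive probability. Each $i\in W_0$ has a constant occupied track on $[T,T+1]$.

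Suppose that each $i\in W_j$ has a $\mathcal G_j$-measurable occupied track in $R_{a(i,j)}$ on $[T+j,T+j+1]$. Apply Lemma 6 to this track with $t=T+j$ and $a'=a(i\pm1,j+1)$, and let $E_{i,j}$ be the intersection of the two events it provides. For $i\notin W_j$ let $E_{i,j}$ be the sure event. Each element of $W_{j+1}$ then has a $\mathcal G_{j+1}$-measurable occupied track. If it receives two, we keep the one from the left.

Given $\mathcal G_j$, the event $E_{i,j}$ depends only on the marks in $B_{i-1,j+1}\cup B_{i+1,j+1}$, which are independent of $\mathcal G_j$. So these events are conditionally 2-dependent, and each has conditional probability $1-o(1)$. For large $n$, Theorem 3 gives $\liminf_jP(0\in W_{2j})\ge0.9$.

If $j\ge1$ and $0\in W_{2j}$, the finite set $\bigcup_{|a|\le k_0}R_a$ contains a 3 throughout $[T+2j-1,T+2j+1]$. Hence the 3's survive. We make $n$ large by taking $\eta$ small in case (a) and $L$ large in case (b). In both cases $\gamma\to\infty$ and $\eta\to0$, so the remaining requirements of the proposition are met. $\square$

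## REFERENCES

[1] BIGGS, N. L. (1988). Girth and residual finiteness. *Combinatorica* **8** 307–312.

[2] BRAMSON, M., DURRETT, R. and SCHONMANN, R. H. (1991). The contact process in a random environment. *Ann. Probab.* **19** 960–983.

[3] CHAN, B. and DURRETT, R. (2006). A new coexistence result for competing contact processes. *Ann. Appl. Probab.* **16** 1155–1165.

[4] CHATTERJEE, S. and DURRETT, R. (2009). Contact processes on random graphs with power law degree distributions have critical value 0. *Ann. Probab.* **37** 2332–2356.

[5] DURRETT, R. (1995). Ten lectures on particle systems. *Lecture Notes in Math.* **1608** 97–201. Springer, Berlin.

[6] DURRETT, R. (2009). Coexistence in stochastic spatial models. *Ann. Appl. Probab.* **19** 477–496.

[7] DURRETT, R. and LANCHIER, N. (2008). Coexistence in host-pathogen systems. *Stochastic Process. Appl.* **118** 1004–1021.

[8] ERMENTROUT, G. B. and MCLEOD, J. B. (1993). Existence and uniqueness of travelling waves for a neural network. *Proc. Roy. Soc. Edinburgh Sect. A* **123** 461–478.

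[9] GOLES, E. and OLIVOS, J. (1980). Periodic behaviour of generalized threshold functions. *Discrete Math.* **30** 187–189.

[10] HARRIS, T. E. (1972). Nearest-neighbor Markov interaction processes on multidimensional lattices. *Adv. Math.* **9** 66–89.

[11] KURTZ, T. G. (1973). A limit theorem for perturbed operator semigroups with applications to random evolutions. *J. Funct. Anal.* **12** 55–67.

[12] LANCHIER, N. and NEUHAUSER, C. (2006). Stochastic spatial models of host-pathogen and host-mutualist interactions I. *Ann. Appl. Probab.* **16** 448–474.

[13] LIGGETT, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[14] LIGGETT, T. M., SCHONMANN, R. H. and STACEY, A. M. (1997). Domination by product measures. *Ann. Probab.* **25** 71–95.
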